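\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem*{twolem}{Two-Interval Lemma}
\newtheorem*{fourlem}{Four-Interval Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\dmin}{d_{\min}}
\newcommand{\dmax}{d_{\max}}
\newcommand{\cp}{\textnormal{\textsc{closest-point}}}
\newcommand{\fpa}{\textnormal{\textsc{farthest-point}}}
\newcommand{\pargr}[1]{\par\medskip\noindent\textbf{#1}}

\title{A Short Proof of the Adaptive Bounds for the Nearest and\\
Farthest Point on a Black-Box Curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Baran and Demaine showed that a bisection algorithm finds the point of a
black-box Lipschitz curve nearest to, or farthest from, a query point, with
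additive error $\eps$, using $O(\OPT\log(\eps^{-1}/\OPT))$ samples. Here
$\OPT$ is the size of the smallest certificate for the instance, and in the
nearest-point problem the curve must be more than $\eps$ from the query point.
We give a short proof of this theorem, for the same algorithms and in every
dimension. Between two consecutive points of a certificate, the nearest-point
algorithm bisects at most one interval of each length, and the farthest-point
algorithm at most three. Summing over the lengths gives the theorem with small
explicit constants. We also include a proof of the matching lower bound that
covers both problems and allows randomized algorithms with bounded error.
\end{abstract}

\section{Introduction}

When a curve is known only through samples, the cost of a proximity query
depends heavily on the curve. Baran and Demaine \cite{BD} determined how well a
single algorithm can adapt to this variation. Their algorithm is very simple,
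and the purpose of this paper is to give it an equally simple analysis.

\pargr{Black-Box Curves and Adaptive Analysis.}
The input is a curve $C\colon[0,1]\to\R^d$ of speed at most $1$, which we may
evaluate at parameters of our choice. We want its nearest or farthest point
from the origin, up to an error of $\eps$ in distance. A constant curve far
from the origin takes about $1/(2\eps)$ samples, since an excursion could hide
in any unsampled stretch longer than $2\eps$. A straight curve of full speed
takes two. An algorithm is therefore measured against $\OPT$, the number of
samples needed to certify an answer for the instance at hand. The main theorem
of \cite{BD} bounds the cost of best-first bisection by
$O(\OPT\log(\eps^{-1}/\OPT))$.

\pargr{Our Results.}
We reprove this bound for the nearest point (Theorem~\ref{near}, which is
Theorem~1 of \cite{BD}) and for the farthest point (Theorem~\ref{far}, their
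Theorem~5).

The original nearest-point proof works with a certificate for error $\eps/2$.
It derives three corollaries from an Ellipse Lemma, and proves
$\OPT(\eps/2)\le2\,\OPT(\eps)$ by a connectedness argument. It then divides the
execution into two phases, one counted by an invariant on ``splits'' and
``squeezes'' and the other by a potential function. Of all this we keep only
the reflection that proves the Ellipse Lemma. We apply it at the distance that
the algorithm itself computed when it chose to bisect an interval. The failed
stopping test then supplies a margin of a full $\eps$, enough to contradict a
certificate for error $\eps$ directly. No second tolerance and no phases are
needed, and the count reduces to the sum $\sum_j\min(2^j,2\,\OPT)$.

For the farthest point, \cite{BD} needs in addition an Inverted Ellipse Lemma,
proved by a trigonometric optimization and a case analysis of tangent ellipses.
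We use a different argument: among four detours, straightening three saves
enough length to make the cheapest one twice as deep.

For completeness, Section~\ref{lowersec} proves the matching lower bound
(Theorem~3 of \cite{BD}) by a variant of the original construction. We do not
revisit the relative-error results of \cite{BD}, or its lower bound for curves
that come within $\eps$ of the origin.

\pargr{Related Work.}
The model, the algorithms and the notion of a proof set come from \cite{BD}.
Our comparisons and theorem numbers refer to its arXiv version, which contains
the only proof we have seen; see also Baran's thesis \cite{Bar}. The enclosure
of an arc in an ellipse is due to G\"unther and Wong \cite{GW}. Lakshmanan et
al.\ \cite{LPCH} use such ellipses for more general proximity queries and prove
convergence. Baran, Demaine and Katz \cite{BDK} obtain an adaptive bound of the
same form for integration.

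For real-valued Lipschitz functions on an interval, Hansen, Jaumard and Lu
\cite{HJL} show that Piyavskii's algorithm is within a constant factor of the
best certificate. Bachoc, Cesari and Gerchinovitz \cite{BCG} and Zhao
\cite{Zha} treat real-valued functions of several variables. Their lower bounds
for exact samples need the slope to stay below the known Lipschitz constant, at
least near the optimum, and no such margin is available here.

Counting a search tree level by level is a standard technique; see for example
Munos \cite{Mun}. That the cost of a shallow detour is quadratic in its depth
is also familiar, notably from Jones's traveling salesman theorem \cite{Jon}.
None of the proofs below relies on a cited result.

\section{Problem Statement}

A \emph{Lipschitz curve} is a map $C\colon[0,1]\to\R^d$ with
$\|C(x)-C(y)\|\le|x-y|$ in the Euclidean norm. The query point is the origin,
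and $\dmin$ and $\dmax$ are the minimum and maximum of $\|C(x)\|$. An instance
consists of a Lipschitz curve and a tolerance $0<\eps<1/2$.

\pargr{Problem Nearest-Point-On-Curve.}
\emph{Output $x$ with $\|C(x)\|\le\dmin+\eps$.}

\pargr{Problem Farthest-Point-On-Curve.}
\emph{Output $x$ with $\|C(x)\|\ge\dmax-\eps$.}

\medskip
A \emph{sample} is one evaluation of $C$. Other work is measured as in
\cite{BD}: on a real RAM, with unit cost for finding the least or greatest
distance from the origin to an ellipse. Logarithms are to base $2$, and
$\log^+y=\max(0,\log y)$. Intervals are \emph{nonoverlapping} if their
interiors are pairwise disjoint.

\section{Nearest-Point-On-Curve: The Algorithm and a Short Analysis}

Sections~\ref{ellsec}--\ref{algsec} recall the setting of \cite{BD}. The new
analysis is in Sections~\ref{twosec} and~\ref{countsec}.

\subsection{Ellipses}\label{ellsec}

\begin{definition}
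The \emph{ellipse} of an interval $[u,v]\subseteq[0,1]$ is
\[
E(u,v)=\{p\in\R^d:\|C(u)-p\|+\|p-C(v)\|\le v-u\}.
\]
\end{definition}

By the triangle inequality,
\begin{equation}\label{path}
\text{every path from $C(u)$ to $C(v)$ of length at most $v-u$ lies in $E(u,v)$.}
\end{equation}
In particular $C([u,v])\subseteq E(u,v)$. Also $E(a,b)\subseteq E(u,v)$
whenever $[a,b]\subseteq[u,v]$: for $p\in E(a,b)$, apply \eqref{path} to the
polygonal path $C(u),C(a),p,C(b),C(v)$.

\subsection{Proof Sets and OPT}

\begin{definition}
Let $P\subseteq[0,1]$ be finite and contain $0$ and $1$. A \emph{gap} of $P$ is
the closed interval between two consecutive elements. We call $P$ a
\emph{proof set} if every point in the ellipse of every gap has norm at least
$\min_{x\in P}\|C(x)\|-\eps$. The least size of a proof set is $\OPT$.
\end{definition}

The ellipses of the gaps cover the curve, so the best sample of a proof set is
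a valid answer. Conversely, let a correct deterministic algorithm output $x$ on
$C$, and let $P$ consist of its samples together with $0$, $1$ and $x$. If $p$
lies in the ellipse of a gap, we can reroute $C$ inside that gap along two
segments through $p$. The curve remains Lipschitz and the algorithm sees no
change, so $\|C(x)\|\le\|p\|+\eps$. Thus $P$ is a proof set, and the algorithm
took at least $\OPT-3$ samples.

\subsection{Algorithm and Correctness}\label{algsec}

The algorithm \cp\ samples $0$ and $1$ and then repeats the following steps.
\begin{enumerate}
\item Among the gaps of the sampled set, choose one, $[a,b]$, whose ellipse is
nearest to the origin. Let $p$ be a point of least norm in $E(a,b)$.
\item If the best sample $x$ so far has $\|C(x)\|\le\|p\|+\eps$, output $x$ and
stop.
\item Otherwise \emph{bisect} $[a,b]$, that is, sample $(a+b)/2$.
\end{enumerate}
The gaps are kept in a heap, with ties broken arbitrarily.

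Since the ellipses cover the curve, Step~1 always has $\|p\|\le\dmin$, so the
output is valid. When $[a,b]$ is bisected, we call $p$ its \emph{witness}. The
test in Step~2 has then failed, and so
\begin{equation}\label{witness}
\|p\|\le\dmin
\qquad\text{and}\qquad
\|C(a)\|,\ \|C(b)\|>\|p\|+\eps.
\end{equation}
In particular $p$ is more than $\eps$ from both $C(a)$ and $C(b)$, which gives
$b-a>2\eps$. Hence the algorithm stops after $O(1/\eps)$ samples on every
instance.

\subsection{Two-Interval Lemma}\label{twosec}

\begin{twolem}
If $\eps<\dmin$, no gap of a proof set contains two nonoverlapping intervals
that \cp\ bisects.
\end{twolem}

\begin{proof}
Suppose the gap $[u,v]$ contains two. Let $p$ be the witness of the left one
and $q$ that of the right one, and put $r=\max(\|p\|,\|q\|)$. Take an interval
of the two whose witness has norm $r$, and let $x$ be its endpoint facing the
other. Write $C(x)=\beta e$ with $\beta=\|C(x)\|$ and $\|e\|=1$. By
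\eqref{witness}, $r\le\dmin$ and $\beta>r+\eps$. Since $p\in E(u,x)$ and
$q\in E(x,v)$, the polygonal path
\[
C(u),\ p,\ \beta e,\ q,\ C(v)
\]
has length at most $v-u$.

Move its middle vertex to $te$, where $t=\max(0,2r-\beta)$. This reflects the
vertex in the hyperplane $\langle\cdot,e\rangle=r$, stopping at the origin if
necessary. The path gets no longer: we have $t<\beta$ and $\beta+t\ge2r$, so
for $y\in\{p,q\}$,
\[
\|y-\beta e\|^2-\|y-te\|^2=(\beta-t)\bigl(\beta+t-2\langle y,e\rangle\bigr)\ge0.
\]
By \eqref{path}, $te\in E(u,v)$. As $[u,v]$ is a gap of a proof set, this
forces $t\ge\dmin-\eps$. But $0<\dmin-\eps$ and $2r-\beta<r-\eps\le\dmin-\eps$,
a contradiction.
\end{proof}

\subsection{Analysis Conclusion}\label{countsec}

\begin{proposition}\label{count}
Suppose $[0,1]$ is subdivided by repeated bisection, every bisected interval is
longer than $2\eps$, and at most $K\ge1$ intervals of each length are bisected.
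Then there are at most $2K+K\log^+(\eps^{-1}/K)$ bisections.
\end{proposition}

\begin{proof}
At most $\min(2^j,K)$ intervals of length $2^{-j}$ are bisected. The values of
$j$ with $2^j\le K$ contribute less than $2K$ in total. Any other $j$ that
contributes has $K<2^j<1/(2\eps)$, and there are at most $\log^+(\eps^{-1}/K)$
of these.
\end{proof}

\begin{theorem}\label{near}
On every instance with $\eps<\dmin$, \cp\ takes at most
\[
n=2\,\OPT\log^+(\eps^{-1}/\OPT)+5\,\OPT
\]
samples and $O(n\log n)$ additional time.
\end{theorem}

\begin{proof}
Fix a proof set $P$ of size $\OPT$, and consider the bisected intervals of one
length. They are nonoverlapping, so at most $\OPT$ of them have a point of $P$
in their interior. Each of the others lies in a gap of $P$, and by the
Two-Interval Lemma no two lie in the same gap. Proposition~\ref{count}
therefore applies with $K=2\,\OPT$. The initial samples add $2\le\OPT$ to the
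count. Each sample causes $O(1)$ operations on a heap of size at most $n$.
\end{proof}

This is the bound $O(\OPT\log(\eps^{-1}/\OPT))$ of \cite{BD}. Indeed, a grid of
spacing at most $2\eps$ is a proof set, so $\OPT<1/(2\eps)+2$. For
$\eps\le1/8$ the logarithm is therefore at least $\log(4/3)$, and the term
$5\,\OPT$ is absorbed. For $\eps>1/8$ the algorithm takes at most five samples.
(In that range the logarithm can be negative, and the bound of \cite{BD} must
be read as $O(1)$.)

\section{Lower Bound}\label{lowersec}

Like Baran and Demaine, we force $k$ independent binary searches. We hide
pauses where they hide spikes, which lets one family of curves serve for both
problems. In this section the output of an algorithm counts as one of its
samples.

\begin{theorem}\label{lower}
Let $d\ge2$, let $k\ge1$ be an integer, and let $\eps\le1/(4k)$. There is a
finite family of Lipschitz curves with $\dmin>\eps$ such that, for either
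problem, each curve has $k\le\OPT\le5k+2$ and the following holds. Any
randomized algorithm that is correct with probability at least $2/3$ on every
Lipschitz curve takes $\Omega(k\log(\eps^{-1}/k))$ samples in expectation on a
uniformly random member of the family.
\end{theorem}

Proof sets for the farthest point are defined symmetrically; see
Section~\ref{farsec}.

\begin{proof}
Let $m=\lfloor1/(4\eps k)\rfloor$ and $D=1/\eps$. Cut $[0,1]$ into $k$ equal
open blocks, and each block into $m$ equal open cells. The cell width lies in
$[4\eps,8\eps)$. In each block choose one cell, the \emph{pause}, uniformly and
independently. Set $C(x)=(s(x),D)$, where $s$ is continuous, $s(0)=0$, and $s$
has slope $0$ on the pauses and slope $1$ elsewhere. Then
$D\le\|C(x)\|\le\sqrt{D^2+1}\le D+\eps/2$ for all $x$.

Take $0$, $1$, and five equally spaced points spanning each pause. This set
includes the nearest and the farthest point. The ellipse of each gap is either
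a segment of the curve or a ball of radius less than $\eps$ centered on the
curve. Hence $\OPT\le5k+2$.

Any one pause can be replaced by a radial excursion of depth $2\eps$, inward
for the nearest point and outward for the farthest. All valid answers for the
new curve lie in that cell. So every proof set for $C$ meets every pause, and
$\OPT\ge k$. Moreover, the algorithm behaves identically on the two curves
until it samples in that cell. Thus on $C$ it hits each given pause with
probability at least $2/3$.

Now fix a block, the pauses of the other blocks, and the random choices of the
algorithm. Samples outside the block do not depend on its pause. A sample
inside the block that misses the pause has two possible values, according to
the side on which the pause lies. So, up to the first hit, the first $t$
samples in the block come from a fixed set of at most $2^t-1$ parameters. For
$t=\lfloor\log(1+m/3)\rfloor$, this set meets the pause with probability at
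most $(2^t-1)/m\le1/3$.

Averaging over the choices we fixed, the block receives at least $t+1$ samples
with probability at least $2/3-1/3$. The expected total is therefore at least
$(k/3)\log(1+m/3)$, and $m>1/(8\eps k)$.
\end{proof}

The statement in \cite{BD} also allows $1/4<\eps k<1$, where it asks for
$\OPT=O(k)$ and a lower bound of order at most $k$. For $\eps\le1/4$ this
follows on replacing $k$ by $\lfloor1/(4\eps)\rfloor=\Theta(k)$. For larger
$\eps$ the bound is a constant.

\section{Farthest-Point-On-Curve}\label{farsec}

For this problem, $P$ is a proof set if every point in the ellipse of every gap
has norm at most $\max_{x\in P}\|C(x)\|+\eps$, and $\OPT$ is again the least
size of a proof set. The algorithm \fpa\ finds a point $p$ of greatest norm in
the ellipses of the current gaps. It outputs its best sample $x$ if
$\|C(x)\|\ge\|p\|-\eps$, and otherwise bisects the gap $[a,b]$ that supplied
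$p$. As in Section~\ref{algsec}, the output is valid, and the witness $p$ of a
bisected interval satisfies
\begin{equation}\label{farwitness}
\|p\|\ge\dmax
\qquad\text{and}\qquad
\|C(a)\|,\ \|C(b)\|<\|p\|-\eps,
\end{equation}
so that again $b-a>2\eps$.

This time we will push a witness outward, and we need to know how much length
that costs. Define the \emph{detour} through $p$ on the way from $A$ to $B$ by
\[
\delta(A,p,B)=\|A-p\|+\|p-B\|-\|A-B\|.
\]

\begin{proposition}\label{double}
If $z$ is the point of the segment $AB$ nearest to $p$, then
$\delta(A,2p-z,B)\le4\,\delta(A,p,B)$.
\end{proposition}

\begin{proof}
Translate so that $z=0$. For $X\in\{A,B\}$ the choice of $z$ gives
$\langle X,p\rangle\le0$. By convexity of the square,
\[
\left(\frac{\|X-2p\|+3\|X\|}{4}\right)^{2}
\le\frac{\|X-2p\|^2+3\|X\|^2}{4}
=\|X-p\|^2+\langle X,p\rangle
\le\|X-p\|^2.
\]
Thus $\|X-2p\|-\|X\|\le4(\|X-p\|-\|X\|)$. Add the inequalities for $A$ and $B$,
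and use $\|A\|+\|B\|=\|A-B\|$.
\end{proof}

\begin{fourlem}
No gap of a proof set contains four nonoverlapping intervals that \fpa\
bisects.
\end{fourlem}

\begin{proof}
Suppose the gap $[u,v]$ contains four, $[a_1,b_1],\dots,[a_4,b_4]$ from left to
right, with witnesses $p_1,\dots,p_4$. Put $A_i=C(a_i)$ and $B_i=C(b_i)$. Since
$C$ is Lipschitz and $p_i\in E(a_i,b_i)$, the polygonal path
\[
C(u),\ A_1,p_1,B_1,\ \dots,\ A_4,p_4,B_4,\ C(v)
\]
has length at most $v-u$. Choose $i$ to minimize $\delta=\delta(A_i,p_i,B_i)$,
and let $z$ be the point of the segment $A_iB_i$ nearest to $p_i$.

Deleting the other three witnesses shortens the path by at least $3\delta$.
Moving $p_i$ to $w=2p_i-z$ lengthens it by at most $3\delta$, by
Proposition~\ref{double}. Hence $w\in E(u,v)$ by \eqref{path}. On the other
hand, \eqref{farwitness} gives $\|z\|\le\max(\|A_i\|,\|B_i\|)<\|p_i\|-\eps$, so
\[
\|w\|\ge2\|p_i\|-\|z\|>\|p_i\|+\eps\ge\dmax+\eps.
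\]
This is impossible in the ellipse of a gap of a proof set.
\end{proof}

\begin{theorem}\label{far}
On every instance, \fpa\ takes at most
\[
n=4\,\OPT\log^+(\eps^{-1}/\OPT)+9\,\OPT
\]
samples and $O(n\log n)$ additional time.
\end{theorem}

\begin{proof}
Fix a proof set $P$ of size $\OPT$. Among the bisected intervals of one length,
at most $\OPT$ have a point of $P$ in their interior, and at most three lie in
each gap of $P$. Apply Proposition~\ref{count} with $K=4\,\OPT$. The initial
samples and the heap operations are counted as in Theorem~\ref{near}.
\end{proof}

The remark after Theorem~\ref{near} applies unchanged, so this too is the bound
of \cite{BD}.

\section{Conclusion}

Both adaptive upper bounds have the same cause. If several nonoverlapping
bisected intervals shared a gap of a proof set, the path through their
witnesses could be bent, with no gain in length, to reach a point that the
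proof set excludes. The sample bounds use nothing about the algorithms beyond
bisection and the witness conditions \eqref{witness} and \eqref{farwitness}.
They use nothing about $\R^d$ beyond its inner product, so their constants are
independent of the dimension.

\end{document}
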